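# The Schulze Method of Voting, Analyzed by Cuts

Claude

*Autonomous unpublished manuscript*

**Summary.** Schulze proved that his election method is transitive, that it satisfies resolvability, Condorcet, Schwartz, Smith-IIA, Pareto, reversal symmetry, monotonicity, prudence, and independence of clones, and that its winners can be found in $O(C^3)$ steps for $C$ alternatives. We give a short proof of this theorem under the original hypotheses. The proof compares sets of alternatives instead of paths. The Schulze relation then appears as an intersection of lexicographic orders, and a tie is resolved by a ballot given by a single formula. The same lexicographic orders show that Schulze's tie-breaking procedure always yields a linear order.

## 1. Introduction

The Schulze method compares two alternatives by the strongest paths between them. Our subject is the main result of Schulze (2018), most of which goes back to Schulze (2011). The method and the presumptions (R) and (M) are defined in section 2. Each criterion is defined where it is proven.

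**Theorem.** *The Schulze relation is a strict partial order, and the set of potential winners is non-empty. Both can be calculated from the pairwise matrix in $O(C^3)$ steps. The method satisfies reversal symmetry, independence of clones, and prudence. Under (R), it satisfies resolvability, both versions of the Pareto criterion, and monotonicity. Under (M), it satisfies the Schwartz, Smith, and Condorcet criteria and Smith-IIA.*

The original proof follows strongest paths through each modification of the election and distinguishes cases according to where these paths run. We start instead from the fact that the strength of a strongest path equals the value of a minimum cut. This fact is classical (Edmonds and Fulkerson, 1970). Schulze (2018, section 4.9) also derives it, but only after most of the criteria have been proven, and he applies it to the MinMax set. We put it first, because cuts are easier to modify than paths: we can keep a cut, complement it, or move an alternative across it.

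The proof of the theorem consists of sections 2.3 and 4 and uses no outside result. Sections 5 and 6 are not needed for it. They apply the same approach to further results of Schulze (2018), including $k$-consistency and the transitivity of the tie-broken ranking. Composition consistency of that ranking is only sketched by Schulze, and section 6.2 shows that it fails as stated. We do not treat multi-winner elections. Section 7 compares our proofs with earlier ones.

## 2. Definition of the Schulze Method

### 2.1. Preliminaries

$A$ is a set of $C\ge 2$ alternatives. A profile is a list of $N\ge1$ ballots, each a strict weak order $\succ_v$ on $A$. A *link* $xy$ is an ordered pair of different alternatives. A ballot *supports* $xy$ if it strictly prefers $x$ to $y$, and *opposes* $xy$ if it supports $yx$. The number of ballots supporting $xy$ is $N[x,y]$.

An arbitrary strict weak order $\succ_D$ on $\mathbb N_0\times\mathbb N_0$ is fixed. The *strength* $s(xy)$ is the indifference class of $(N[x,y],N[y,x])$. Strengths are linearly ordered, so we compare them with $<$ and $\le$. A pair $(m,n)$, or a link with this pair, is a *victory* if $m>n$, a *tie* if $m=n$, and a *defeat* if $m<n$.

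The following presumptions are used only where they are named. They are (2.1.1), (2.1.5), and (2.1.4) of Schulze (2018).

- **(R)** Raising the support or lowering the opposition strictly increases the strength.
- **(M)** Victories are stronger than ties, and ties are stronger than defeats.
- **(E)** All ties are equally strong.

### 2.2. Basic Definitions

A *path* is a sequence of at least two distinct alternatives. Its strength is that of its weakest link. $P[a,b]$ is the greatest strength of a path from $a$ to $b$, and we put $P[a,a]:=\infty$.

We write $ab\in\mathcal O$, and say that $a$ *disqualifies* $b$, if $P[a,b]>P[b,a]$. The set $\mathcal S$ of *potential winners* consists of the alternatives that nobody disqualifies. If $\mathcal S=\{a\}$, then $a$ is the *unique winner*. If only one alternative remains in an election, it wins.

A link is a path, and every walk between different alternatives contains a path between them. Therefore:

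(2.2.1) $\quad P[a,b]\ge s(ab)$ and $P[a,c]\ge\min\{P[a,b],P[b,c]\}$.

(2.2.2) $\quad$ Removing alternatives other than $a$ and $b$ cannot increase $P[a,b]$.

### 2.3. Cuts and Implementation

A *cut* is a set $B$ with $\emptyset\ne B\subsetneq A$. The link $xy$ *enters* $B$ if $x\notin B$ and $y\in B$. We write $\Gamma(B)$ for the greatest strength of a link entering $B$.

**Claim:** For $a\ne b$,

(2.3.1) $\quad P[a,b]=\min\{\Gamma(B)\mid a\notin B,\ b\in B\}$.

Moreover, $\mathcal O$ and $\mathcal S$ can be calculated in $O(C^3)$ steps.

**Proof:** Every path from $a$ to $b$ enters every such $B$. This gives "$\le$".

For "$\ge$", we list the alternatives as $x_1=a,x_2,\dots,x_C$, where $x_{i+1}$ is the end of a strongest link entering $R_i:=A\setminus\{x_1,\dots,x_i\}$. Suppose $b=x_j$. The first $j-1$ chosen links contain a path from $a$ to $b$, so $P[a,b]\ge\min_{i<j}\Gamma(R_i)$. Each of these $R_i$ contains $b$ but not $a$. This proves (2.3.1), and also

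(2.3.2) $\quad P[a,x_j]=\min_{i<j}\Gamma(R_i)$, attained by a path inside $\{x_1,\dots,x_j\}$.

For each unlisted alternative, we store its strongest link from a listed one. Extending the list then takes $O(C)$ steps. So all values $P[a,\cdot]$ take $O(C^2)$ steps, and all of $P$ takes $O(C^3)$ steps. □

The list is the one grown by the algorithms of Prim (1957) and Dijkstra (1959).

## 3. Example

Suppose two voters rank $a\succ b\succ c$, two rank $b\succ c\succ a$, and one ranks $c\succ a\succ b$ (Schulze, 2018, example 13). We measure strengths by margins, so $s(ab)=1$, $s(bc)=3$, and $s(ca)=1$.

| $B$ | $\{a\}$ | $\{b\}$ | $\{a,b\}$ | $\{b,c\}$ | $\{c\}$ | $\{a,c\}$ |
|---|---|---|---|---|---|---|
| $\Gamma(B)$ | 1 | 1 | 1 | 1 | 3 | 3 |

Among the cuts separating $b$ from $c$, those with least $\Gamma$ all contain $b$. For the other two pairs, the cuts with least $\Gamma$ disagree. Hence $\mathcal O=\{bc\}$ and $\mathcal S=\{a,b\}$.

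Since $P[b,a]=P[c,a]$, the ballot that section 4.2 constructs for $a$ is $a\succ b\approx c$. It lowers $\Gamma(\{a\})$ to $0$, while every cut without $a$ gets $\Gamma\ge2$. So $a$ becomes the unique winner.

## 4. Analysis of the Schulze Method

### 4.1. Transitivity

**Claim:** $\mathcal O$ is a strict partial order.

**Proof:** Arrange the cuts in a sequence along which $\Gamma$ does not decrease. Rank $a$ above $b$ if the first cut that contains exactly one of them contains $a$. This is the lexicographic order of the membership vectors, so it is a linear order.

By (2.3.1), the least $\Gamma$ of a cut containing $a$ but not $b$ is $P[b,a]$. With the roles exchanged, it is $P[a,b]$. So every arrangement ranks $a$ above $b$ when $P[b,a]<P[a,b]$, and both outcomes occur when the two values are equal. Thus $\mathcal O$ is the intersection of these linear orders. □

As $A$ is finite, every alternative outside $\mathcal S$ is disqualified by a member of $\mathcal S$. In particular $\mathcal S\neq\emptyset$, and $\mathcal S=\{a\}$ if and only if $a$ disqualifies every other alternative.

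### 4.2. Resolvability

**Definition:** *Resolvability* holds if every $a\in\mathcal S$ can be made the unique winner by adding one ballot that strictly prefers $a$ to every other alternative.

**Claim:** Under (R), resolvability holds. It suffices to add the ballot $w$ with
$$x\succ_w y\iff P[x,a]>P[y,a].$$

**Proof:** Unmarked values refer to the old profile. Put $p(x):=P[x,a]$. As $p(a)=\infty$, the ballot $w$ has $a$ alone on top. By (2.2.1),

(4.2.1) $\quad p(y)\ge\min\{s(yx),p(x)\}$ for every link $yx$.

Let $B$ be any cut without $a$, and let $t$ be the maximum of $p$ on $B$. Put
$$T:=\{x\in A\mid p(x)>t\},\qquad M:=\{x\in B\mid p(x)=t\}.$$
The cut $T$ contains $a$ and is disjoint from $B$.

Every link entering $T$ is opposed by $w$ and, by (4.2.1), has strength at most $t$. So $\Gamma^{\rm new}(T)<t$.

For $x\in M$ we have $\Gamma(M)\ge P[a,x]\ge P[x,a]=t$, because $a\in\mathcal S$. So some link of strength at least $t$ enters $M$. By (4.2.1), its start $y$ has $p(y)\ge t$. Hence $w$ does not oppose this link, and $y\notin B$, since otherwise $y\in M$. So $\Gamma^{\rm new}(B)\ge t$.

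Given $b\ne a$, choose $B$ to attain $P^{\rm new}[a,b]$ in (2.3.1). Then
$$P^{\rm new}[b,a]\le\Gamma^{\rm new}(T)<t\le\Gamma^{\rm new}(B)=P^{\rm new}[a,b].\qquad\square$$

**Remark:** The definition allows indifferences in $w$. To obtain a linear ballot, break them along the list of section 2.3. Let $x$ be the best member of $B$ on this ballot, and let $yx$ be the link by which $x$ was listed. By (2.3.2), $s(yx)\ge P[a,x]\ge t$. So $p(y)\ge t$, and the ballot prefers $y$ to $x$. Thus $yx$ enters $B$, and again $\Gamma^{\rm new}(B)\ge t$. The bound for $T$ is unaffected.

### 4.3. Pareto

**Definition:** The two versions of the *Pareto criterion* are:

1. If $a\succ_v b$ for all $v$, then $ab\in\mathcal O$ and $b\notin\mathcal S$.
2. If $a\succsim_v b$ for all $v$, then $ba\notin\mathcal O$, and $b\in\mathcal S$ implies $a\in\mathcal S$.

Both versions also require, for all $f\notin\{a,b\}$:

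(4.3.1) $\quad bf\in\mathcal O\Rightarrow af\in\mathcal O$, and $fa\in\mathcal O\Rightarrow fb\in\mathcal O$.

**Claim:** Under (R), both versions hold.

**Proof:** Suppose $a\succsim_v b$ for all $v$. By (R), the links $xa$, $by$, $ba$ are at most as strong as $xb$, $ay$, $ab$, respectively, for $x,y\notin\{a,b\}$. Take a cut that contains $b$ but not $a$. If we add $a$, remove $b$, or do both, then $\Gamma$ does not increase: each newly entering link is of the first kind, and its counterpart of the second kind entered before.

Now apply (2.3.1) three times.

- Adding $a$, if absent, to a cut attaining $P[f,b]$ gives $P[f,a]\le P[f,b]$.
- Removing $b$, if present, from a cut attaining $P[a,f]$ gives $P[b,f]\le P[a,f]$.
- Doing both to a cut attaining $P[a,b]$ gives $P[b,a]\le P[a,b]$.

This yields (4.3.1) and $ba\notin\mathcal O$. So whoever disqualifies $a$ also disqualifies $b$, and version 2 follows.

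Suppose $a\succ_v b$ for all $v$. Fix a voter $v$, and put $B:=\{x\mid x\succsim_v a\}$. This voter opposes every link entering $B$, whereas all voters support $ab$. So $P[b,a]\le\Gamma(B)<s(ab)\le P[a,b]$. □

### 4.4. Reversal Symmetry

**Definition:** *Reversal symmetry* (Saari, 1994) requires the following when all ballots are reversed. The relation $\mathcal O$ is reversed. The set $\mathcal S^{\rm old}\setminus\mathcal S^{\rm new}$ is empty if and only if $\mathcal S^{\rm new}\setminus\mathcal S^{\rm old}$ is. Finally, $\mathcal S^{\rm old}=\mathcal S^{\rm new}$ if and only if $\mathcal S^{\rm old}=A$.

**Claim:** Reversal symmetry holds.

**Proof:** We have $\Gamma^{\rm new}(B)=\Gamma^{\rm old}(A\setminus B)$. So $P^{\rm new}[a,b]=P^{\rm old}[b,a]$, and $\mathcal O$ is reversed. If $\mathcal O^{\rm old}$ is empty, both winner sets equal $A$. Otherwise, take a longest chain of $\mathcal O^{\rm old}$. Its top lies in $\mathcal S^{\rm old}\setminus\mathcal S^{\rm new}$, and its bottom lies in $\mathcal S^{\rm new}\setminus\mathcal S^{\rm old}$. □

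### 4.5. Monotonicity

**Definition:** We *raise* $a$ if we change ballots so that all relations $a\succ_v x$ and $a\succsim_v x$ persist and all comparisons among the other alternatives stay the same. *Monotonicity* requires that raising $a$ preserves each of the statements $ab\in\mathcal O$, $ba\notin\mathcal O$, $a\in\mathcal S$, and $\mathcal S=\{a\}$.

**Claim:** Under (R), monotonicity holds.

**Proof:** Only links starting at $a$ can become stronger, and only links ending at $a$ can become weaker. So $\Gamma(B)$ does not increase if $a\in B$, and does not decrease if $a\notin B$. By (2.3.1), $P[b,a]$ does not increase and $P[a,b]$ does not decrease, for every $b\neq a$. □

### 4.6. Independence of Clones

**Definition:** Replace $d\in A^{\rm old}$ by a non-empty set $K$ of new alternatives. Let $\pi:A^{\rm new}\to A^{\rm old}$ send $K$ to $d$ and fix everything else. The members of $K$ are *clones* if, whenever $\pi x\ne\pi y$, each voter compares $x$ and $y$ as he compared $\pi x$ and $\pi y$. *Independence of clones* (Tideman, 1987) then requires:

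(4.6.1) $\quad xy\in\mathcal O^{\rm new}\iff(\pi x)(\pi y)\in\mathcal O^{\rm old}$, whenever $\pi x\ne\pi y$.

(4.6.2) $\quad\pi(\mathcal S^{\rm new})=\mathcal S^{\rm old}$.

**Claim:** Independence of clones holds.

**Proof:** Suppose $\pi x\ne\pi y$. Every old cut $B$ has $\Gamma^{\rm new}(\pi^{-1}B)=\Gamma^{\rm old}(B)$, so $P^{\rm new}[x,y]\le P^{\rm old}[\pi x,\pi y]$. Removing all clones but one, while keeping $x$ and $y$, restores the old election. So (2.2.2) gives the opposite inequality, and (4.6.1) follows.

By (4.6.1), $\pi$ maps new potential winners to old ones. Conversely, if $z\in\mathcal S^{\rm old}$, then an $\mathcal O^{\rm new}$-maximal element of $\pi^{-1}z$ lies in $\mathcal S^{\rm new}$. □

### 4.7. Schwartz, Smith, and Condorcet

**Definition:** The *Schwartz criterion* requires $ab\in\mathcal O$, and hence $b\notin\mathcal S$, whenever there is a path of victories from $a$ to $b$ but none from $b$ to $a$.

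Suppose $A$ is split into non-empty sets $B_1,B_2$ such that all links from $B_1$ to $B_2$ are victories. The *Smith criterion* requires that all these links lie in $\mathcal O$, and hence $\mathcal S\subseteq B_1$. The cases $|B_1|=1$ and $|B_2|=1$ are the *Condorcet winner* and *Condorcet loser criteria*. *Smith-IIA* requires that removing an alternative from one part does not change $\mathcal O$ on the other part, and that removing one from $B_2$ does not change $\mathcal S$.

**Claim:** Under (M), all these criteria hold.

**Proof:** A path of victories is stronger than any path containing a tie or a defeat. This is the Schwartz criterion. The Smith criterion is a special case, because no victory enters $B_1$.

Let $e\ne f$ lie in the same part. One of $ef$ and $fe$ is not a defeat. So each of $P[e,f]$ and $P[f,e]$ that equals their maximum is attained by a path without defeats. Such a path never passes from $B_2$ to $B_1$, so it stays in the part of $e$ and $f$. A removal from the other part therefore preserves each maximal value, and by (2.2.2) it cannot increase a smaller one. So the comparison of $e$ and $f$ is unchanged. Finally, both before and after a removal from $B_2$, the set $\mathcal S$ consists of the $\mathcal O$-maximal elements of $B_1$. □

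### 4.8. Prudence

**Definition:** Let $\lambda$ be the greatest strength of a directed cycle, measured by its weakest link. *Prudence* (Arrow and Raynaud, 1986) requires $ab\in\mathcal O$, and hence $b\notin\mathcal S$, whenever $s(ab)>\lambda$.

**Claim:** Prudence holds.

**Proof:** The link $ab$ and a strongest path from $b$ to $a$ form a cycle. So $s(ab)>\lambda$ forces $P[b,a]\le\lambda<P[a,b]$. □

This completes the proof of the theorem.

## 5. Further Criteria

### 5.1. Decisiveness

**Claim:** Under (R) and for fixed $C$, the proportion of profiles without a unique winner tends to zero as $N\to\infty$.

**Proof:** Suppose all links have different strengths, and let $a\in\mathcal S$. The argument of section 4.2, without the added ballot, gives $\Gamma(T)\le t\le\Gamma(B)$. No link enters both $T$ and $B$, so $\Gamma(T)<\Gamma(B)$. As before, $a$ is the unique winner.

It remains to show that two given different links $ef$ and $gh$ are rarely equally strong. Take linear ballots $u,u'$ that differ only in the order of the adjacent alternatives $e$ and $f$, with $u'$ supporting $ef$. Replacing $u$ by $u'$ strengthens $ef$ and does not strengthen $gh$.

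In a uniformly random profile, condition on the set of the $n$ voters casting $u$ or $u'$, and on all other ballots. The number of ballots $u'$ is then binomial, and at most one of its values gives $s(ef)=s(gh)$. That value has probability $O(n^{-1/2})$, and $n\to\infty$ in probability. □

### 5.2. Strict Monotonicity

**Claim:** Under (R), raising some $a\in\mathcal S^{\rm old}$ gives $a\in\mathcal S^{\rm new}\subseteq\mathcal S^{\rm old}$.

**Proof:** Unmarked values refer to the old profile. Suppose $g$ disqualified $h$. By section 4.5, we only have to show $h\notin\mathcal S^{\rm new}$, and we may assume $P[a,h]=P[h,a]=:t$.

Put $r:=P[g,h]$. If $r\le t$, then (2.2.1) gives $P[a,g]\ge P[g,a]\ge r$ and then $P[h,g]\ge r$, a contradiction. So $r>t$.

As $P[a,h]=t$ and $P^{\rm new}[h,a]\le t$, every old path from $g$ to $h$ and every new path from $h$ to $g$ of strength at least $r$ avoids $a$. Paths avoiding $a$ have unchanged strength. So $g$ still disqualifies $h$. □

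### 5.3. $k$-Consistency

**Definition:** Let $2\le k<C$. A *contest* is the election restricted to $k$ alternatives. The five versions of *$k$-consistency* are:

1. If $a$ is the unique winner of every contest containing $a$, then $\mathcal S=\{a\}$.
2. If $a$ is a potential winner of every contest containing $a$, then $a\in\mathcal S$.
3. If every contest meeting the cut $B$ has all its potential winners in $B$, then $\mathcal S\subseteq B$.
4. If $a$ is the unique winner of no contest, then $\mathcal S\ne\{a\}$.
5. If $a$ is a potential winner of no contest, then $a\notin\mathcal S$.

**Claim:** Versions 4 and 5 always hold. Versions 1 and 3 hold under (M). Version 2 holds under (M) and (E).

**Proof:** (α) Restrict the election to an initial segment of the list grown from $a$. By (2.3.2) and (2.2.2), the values $P[a,\cdot]$ are unchanged and the values $P[\cdot,a]$ do not increase. So a potential or unique winner $a$ remains one. This gives versions 4 and 5.

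(β) Suppose $C\ge3$ and $t:=P[b,a]\ge P[a,b]$ for some $b\ne a$. We remove an alternative other than $a$ so that $a$ still fails to disqualify someone. Take a path from $b$ to $a$ of strength $t$ with as few links as possible. If it misses an alternative, remove that one.

Otherwise, let the path end with $e,c,a$, and remove $e$. By minimality, all remaining links into $c$, except possibly $ac$, are weaker than $t$. Also, $s(ca)\ge t\ge\max\{s(ab),s(ba)\}$, so $ca$ is not a defeat and $s(ac)\le s(ca)$. In the smaller election, therefore,

(5.3.1) $\quad P[a,c]\le\Gamma(\{c\})\le s(ca)\le P[c,a]$.

Repeating such removals gives version 1.

If (E) holds and $t>P[a,b]$, then $ca$ is a victory. Indeed, were it a tie, $ab$ would be a defeat and $ba$ a victory stronger than $t$. So the middle inequality of (5.3.1) is strict, and $a$ remains disqualified after either kind of removal. This gives version 2.

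(γ) Suppose $b\in\mathcal S\setminus B$, and let $x_j$ be the first member of $B$ in the list grown from $b$. If $k\ge j$, then by (α) the contest $\{x_1,\dots,x_k\}$ meets $B$ and has the potential winner $b$. If $k<j$, then by (α) $x_j$ is not the unique winner on $\{x_1,\dots,x_j\}$. By (β), some contest within this set contains $x_j$ and has another potential winner, which lies outside $B$. This gives version 3. □

## 6. Tie-Breaking

### 6.1. Transitivity

**Definition:** Let $\sigma$ be a linear order of the links that refines the order by strength, and measure links by $\sigma$. To compare $a$ and $b$, find the strongest paths in both directions. As long as they have the same weakest link, forbid that link and calculate them again. Once the weakest links differ, put $ab\in\mathcal O_\sigma$ if the path from $a$ to $b$ is the stronger one (Schulze, 2018, section 5.1).

Different pairs may forbid different links, which is why transitivity is not evident.

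**Claim:** $\mathcal O_\sigma$ is a linear order containing $\mathcal O$.

**Proof:** Give the $i$-th weakest link the weight $2^i$, and let the weight of a cut be the total weight of its entering links. Different cuts have different weights. Sorting the cuts by increasing weight is one of the arrangements of section 4.1. We show that $\mathcal O_\sigma$ is the linear order defined by this arrangement.

Let $X$ be the lightest cut containing $a$ but not $b$, and let $Y$ be the lightest cut containing $b$ but not $a$. Suppose the links forbidden so far are the $r$ strongest links entering $X$, and also the $r$ strongest links entering $Y$. This holds initially with $r=0$.

Since $ab$ enters $Y$ but not $X$, the cut $Y$ has a next strongest entering link $e$. Every cut containing $b$ but not $a$ is entered by an unforbidden link at least as strong as $e$, since it would otherwise be lighter than $Y$. The proof of (2.3.1) works for arbitrary strengths, so we may apply it with the forbidden links placed below all others. It shows that $e$ is the weakest link of the current strongest path from $a$ to $b$. Likewise, the next link $f$ entering $X$ is the weakest link of the current strongest path from $b$ to $a$.

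If $e=f$, this link is forbidden and our supposition holds for $r+1$. Otherwise the procedure stops. Then $ab\in\mathcal O_\sigma$ exactly when $e$ is stronger than $f$, that is, when $X$ is lighter than $Y$. □

By the max-flow min-cut theorem, $\mathcal O_\sigma$ is thus the flow network method (Bubboloni and Gori, 2018) with capacities $2^i$.

### 6.2. Composition Consistency

Schulze (2018, section 5.1, step 2(b)) orders equally strong links with a common end according to the ranking of their starts. His statement (4.7.9) asserts that clones are then ranked in the whole election as they are ranked on their own. The following example contradicts this.

Let $K=\{c,d,g,h,k\}$ have these margins:

| link | $gc$ | $hc$ | $kc$ | $dg$ | $dh$ | $cd$ | $hk$ | $gh$ | $gk$ | $dk$ |
|---|---|---|---|---|---|---|---|---|---|---|
| margin | 30 | 28 | 26 | 24 | 22 | 16 | 14 | 6 | 4 | 2 |

Let each member of $K$ beat $x$ by 10, let $x$ beat $y$ by 40, and let $y$ beat each member of $K$ by 32. McGarvey's (1953) construction realizes any even margins by an even number of linear ballots. Apply it to $K$ and to the three objects $K,x,y$, equalize the numbers of voters with pairs of opposite ballots, and substitute. Then $K$ is a set of clones.

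On $K$ alone, $k$ disqualifies $c$ and $g$, so $\sigma$ puts $kx$ above $cx$ and $gx$. In both elections, the comparison of $g$ and $h$ first forbids $cd$.

- On $K$ alone, $gh$ is a victory and no remaining victory leaves $\{c,h,k\}$. So $g$ is ranked above $h$.
- In the whole election, the path $h,k,x,y,g$ has the weakest link $kx$, and every remaining link leaving $\{c,g\}$ is below $kx$. So $h$ is ranked above $g$.

## 7. Comparison with other Proofs

| Result | Schulze (2018) | This paper |
|---|---|---|
| transitivity | three triangle inequalities, two cases | lexicographic orders |
| resolvability | a Floyd-Warshall arborescence, two systems of constraints on the ballot, a compatibility proof, two estimates | one explicit ballot, two cuts |
| Pareto | three modifications of paths, a cycle argument | one exchange rule, one cut |
| monotonicity | old and new strongest paths | the same cut before and after |
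| clones | eight cases for paths, four parts for winners | the preimage of a cut |
| transitivity after tie-breaking | five parts, two with six or seven subcases | one induction |

Schulze's transitivity argument also appears in Tideman (2006), Börgers (2009), and Camps, Mora, and Saumell (2012). The last of these also treats clones and monotonicity. The manipulating ballot of Gaspers et al. (2013) is likewise guided by the values $P[\cdot,a]$, but it is assembled along a tree. Our cut $T$ adapts the set in Schulze's formula (4.3.13). What makes the tree unnecessary is that the ballot leaves alternatives with equal $P[\cdot,a]$ tied, together with the cut $M$.

Gori (2023) and Fujishige, Goto, and Nakada (2026) study the winners through the undominated components of digraphs from which weak links have been deleted. Ranking objects lexicographically from a ranking of their subsets is an idea found, in another context, in Bernardi, Lucchetti, and Moretti (2019).

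Sections 4.7 and 4.8 follow Schulze's arguments, which were already short. Section 5.3 reorganizes his shortest-path and leaf-removal arguments. We have not found the lexicographic description of $\mathcal O$, the tree-free proof of resolvability, or the results of section 6 on cut weights and clones in earlier work.
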